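\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,amsmath,a4wide,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zh}{\ZZ[\frac{1}{2}]}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lc}{\mathcal L}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\tr}{\mathsf T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\title[Contravariant forms and Grothendieck--Witt rings]{Contravariant forms and the $\lambda$-ring structure on Grothendieck--Witt rings}
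\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fasel and Haution that the Grothendieck--Witt ring of symmetric and skew-symmetric bundles on a scheme is a $\lambda$-ring. It rests on Witt cancellation over $\QQ$ and on the splitting principle in ordinary $K$-theory. The argument treats both signs at once and applies to every quasi-compact scheme, whether or not $2$ is invertible.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The notion of $\lambda$-ring goes back to Grothendieck's work on the Riemann--Roch theorem \cite{SGA6}. Its axioms prescribe the exterior powers of a product and of an exterior power, and they are the reason why Adams operations are multiplicative and commute with one another. For the ring $K_0(X)$ of a scheme $X$, they can be checked by splitting vector bundles into line bundles. This method is not available for bundles carrying a bilinear form \cite{Zib18}.

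The Grothendieck--Witt ring of symmetric forms was shown to be a $\lambda$-ring by McGarraghy \cite{McG} for fields of characteristic not two, and by Zibrowius \cite{Zib15,Zib18} for schemes over such fields. Zibrowius's proof goes through a detailed study of the symmetric representations of split orthogonal groups. Fasel and Haution \cite[Theorem~4.2.5]{FH} then obtained the result for the ring $\GW^\pm(X)$ of symmetric and skew-symmetric forms, where $X$ is a quasi-compact quasi-separated $\Zh$-scheme with an ample family of line bundles. They start from Zibrowius's theorem over $\QQ$, and transfer it to $\Zh$ by means of the localisation sequence for triangular Witt groups and Serre's computation of representation rings \cite{Serre}. To reach skew-symmetric forms, they combine calculations in rank two with the quaternionic projective bundle theorem and the symplectic splitting principle of Panin and Walter.

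The aim of this note is to give a direct proof, which uses none of these results and needs fewer hypotheses.

\begin{thm*}
If $X$ is a quasi-compact scheme, then the exterior powers make $\GW^\pm(X)$ a $\lambda$-ring.
\end{thm*}

The idea is to use general linear groups in place of orthogonal or symplectic groups. A Gram matrix $A$ is an invertible matrix, so it acts on any representation $F$ of the general linear group. Suppose that $F$ carries a symmetric form $b$ which is \emph{contravariant}, meaning that the adjoint of a matrix is its transpose. Then $(x,y)\mapsto b(x,Ay)$ is a form on the vector bundle associated with $F$, regardless of the symmetry of $A$. Once the negative terms are moved across, each $\lambda$-ring axiom compares two bundles of this kind. They come from representations $F,F'$ over $\ZZ$ which have the same character and admit orthonormal bases of weight vectors. Witt cancellation provides an equivariant isometry between $F$ and $F'$ over $\QQ$. This isometry may have denominators, but the integral points of its graph form a Lagrangian in $F\perp -F'$. The two sides of the axiom therefore differ by the hyperbolic form on an element of $K_0(X)$, and that element vanishes by the usual splitting principle.

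Several ingredients are borrowed. The use of representations of $\GL_r\times\GL_s$ as a universal case is from \cite[VI, Th\'eor\`eme~3.3]{SGA6}. Restriction to an extension of a maximal torus is central in \cite{Zib15}, and the strategy of descending from $\QQ$ is that of \cite[\S3]{FH}. Contravariant forms, and their evaluation on highest weight vectors, are classical; see \cite{Green,Jantzen}. Intersecting a rational Lagrangian with a lattice is the standard way of embedding the Witt ring of a Dedekind domain into that of its fraction field \cite[IV, \S3]{MH}. Finally, Lemma~\ref{lem:metabolic}, which shows that the operations are well defined, is due to Zibrowius \cite[\S2.1]{Zib18} and Fasel--Haution \cite[Lemma~4.1.1]{FH}; we include a condensed form of their argument.

Apart from the definition and formal properties of $\lambda$-rings, recalled in Appendix~\ref{app:lambda}, the proof quotes two results: Witt's cancellation theorem and the projective bundle theorem for $K_0$. In the last section we deduce the properties of the unstable Adams operations. The stable operations and the ternary laws of \cite[\S\S5--6]{FH} are applications of the theorem, and we do not revisit them.

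\section{Grothendieck--Witt groups}
\label{sec:GW}

Throughout, $X$ denotes a quasi-compact scheme, and $K_0(X)$ the Grothendieck group of the exact category of vector bundles on $X$. Subbundles are required to be locally direct summands.

Let $\varepsilon\in\{1,-1\}$. An \emph{$\varepsilon$-symmetric bundle} is a vector bundle $V$ with a nondegenerate bilinear form $\nu$ such that $\nu(y,x)=\varepsilon\nu(x,y)$. We regard the sign as part of the data, and write $-V$ for $(V,-\nu)$. A \emph{Lagrangian} is a subbundle $L$ with $L=L^\perp$; equivalently, $\nu$ vanishes on $L$ and $2\rank L=\rank V$. For a vector bundle $L$, the hyperbolic bundle $H_\varepsilon(L)$ is $L\oplus L^\vee$ with the form $((x,f),(y,g))\mapsto f(y)+\varepsilon g(x)$.

As in \cite[\S1]{FH}, we work with the Grothendieck--Witt groups of the exact category of vector bundles. Thus $\GW^\varepsilon(X)$ is the abelian group generated by the isometry classes of $\varepsilon$-symmetric bundles, with relations
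\[
[V\perp W]=[V]+[W],\qquad [M]=[H_\varepsilon(L)]\ \text{ when $L$ is a Lagrangian in $M$}.
\]
Under the tensor product, $\GW^\pm(X)=\GW^+(X)\oplus\GW^-(X)$ is a commutative ring.

If $0\to L'\to L\to L''\to 0$ is an exact sequence of vector bundles, then $L'\oplus L''^\vee$ is a Lagrangian in both $H_\varepsilon(L)$ and $H_\varepsilon(L')\perp H_\varepsilon(L'')$. Hence $H_\varepsilon$ induces a group morphism
\[
h_\varepsilon\colon K_0(X)\to\GW^\varepsilon(X).
\]
The following facts are standard.

\begin{lem}
\label{lem:lagrangian}
Let $V,V'$ be $\varepsilon$-symmetric bundles on $X$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:difference} If $L$ is a Lagrangian in $V\perp -V'$, then $[V]-[V']=h_\varepsilon([L]-[V'])$.
\item\label{it:reduction} If $N\subset V$ is a subbundle with $N\subset N^\perp$, then $[V]=[N^\perp/N]+h_\varepsilon([N])$.
\end{enumerate}
\end{lem}
\begin{proof}
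We have $[V]+[-V']=h_\varepsilon([L])$. Since the diagonal is a Lagrangian in $V'\perp-V'$, we also have $[V']+[-V']=h_\varepsilon([V'])$. Subtracting gives \ref{it:difference}. For \ref{it:reduction}, apply \ref{it:difference} with $V'=N^\perp/N$ and $L=N^\perp$, embedded by $x\mapsto(x,x \bmod N)$.
\end{proof}

The exterior power $\ext^nV$ of an $\varepsilon$-symmetric bundle $(V,\nu)$ is an $\varepsilon^n$-symmetric bundle for the form
\begin{equation}
\label{eq:det}
(x_1\wedge\dots\wedge x_n,\;y_1\wedge\dots\wedge y_n)\mapsto\det(\nu(x_a,y_b))_{a,b}.
\end{equation}
For two $\varepsilon$-symmetric bundles $V,W$, this formula shows that the usual isomorphism
\begin{equation}
\label{eq:sum}
\ext^n(V\perp W)\simeq\bigoplus_{i=0}^n\ext^iV\otimes\ext^{n-i}W
\end{equation}
is an isometry, the sum on the right being orthogonal.

\section{Contravariant forms on representations}
\label{sec:rep}

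Fix $r,s\in\NN$ and put $m=r+s$. We view the group scheme $G=\GL_r\times\GL_s$ over $\ZZ$ as a group of block diagonal $m\times m$ matrices. It is stable under the transposition $g\mapsto g^\tr$. Let $T\subset G$ be the subgroup of diagonal matrices, and $U\subset G$ that of upper triangular matrices with diagonal entries $1$.

A \emph{representation} over $\ZZ$ or $\QQ$ is a free module $F$ of finite rank with a linear action of the group scheme $G$. It is the direct sum of its weight spaces $F_\chi$ for $T$, where $\chi\in\ZZ^m$. Its character is the Laurent polynomial
\[
\ch F=\sum_\chi(\rank F_\chi)\,z_1^{\chi_1}\cdots z_m^{\chi_m}.
\]
We order $\ZZ^m$ lexicographically.

\begin{lem}
\label{lem:weights}
Let $F$ be a representation, $R$ an algebra over the base ring, and $u\in U(R)$. Then $u-\id$ maps $F_\chi\otimes R$ into $\bigoplus_{\chi'>\chi}F_{\chi'}\otimes R$.
\end{lem}
\begin{proof}
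We may assume that $u$ is an elementary matrix, with entry $c$ in position $(a,b)$ where $a<b$, as such matrices generate $U(R)$. It acts by a polynomial $\id+\sum_{k\geq1}c^kD_k$, where the $D_k$ are endomorphisms of $F$ independent of $R$ and $c$. Conjugating by $T$ shows that $D_k$ adds $k(e_a-e_b)$ to the weights, where $e_1,\dots,e_m$ is the standard basis of $\ZZ^m$. Since $e_a-e_b>0$, the lemma follows.
\end{proof}

\begin{df}
A symmetric bilinear form $b$ on a representation $F$ is \emph{contravariant} if
\[
b(gx,y)=b(x,g^\tr y)
\]
for every algebra $R$ over the base ring, all $g\in G(R)$ and all $x,y\in F\otimes R$. An \emph{orthonormal representation} is a representation over $\ZZ$ equipped with a contravariant form, for which there exists an orthonormal basis consisting of weight vectors.
\end{df}

The trivial representation $\ZZ$ and the standard representations $E_1=\ZZ^r$ and $E_2=\ZZ^s$ are orthonormal for the usual scalar products. Orthogonal sums, tensor products and exterior powers of orthonormal representations are orthonormal. For exterior powers, contravariance is read off from \eqref{eq:det}, and the increasing wedge products of the vectors of an orthonormal basis form an orthonormal basis.

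We now come to the key step. It uses Witt's cancellation theorem \cite[I, (4.4)]{MH}: if $A,B,C$ are finite-dimensional nondegenerate symmetric bilinear spaces over $\QQ$ and $A\perp B\simeq A\perp C$, then $B\simeq C$.

\begin{prop}
\label{prop:rational}
Let $(F,b)$ and $(F',b')$ be representations over $\QQ$ with positive definite contravariant forms. Assume that $F_\chi$ is isometric to $F'_\chi$ for every $\chi\in\ZZ^m$. Then there is a $G$-equivariant isometry $F\simeq F'$.
\end{prop}
\begin{proof}
As $G_\QQ$ is open in an affine space, the rational points of any nonempty open subset are dense in $G_\QQ$. In particular, stability of subspaces and equivariance of linear maps may be tested on $G(\QQ)$.

We use induction on $\dim F=\dim F'$, and may assume that $F\neq0$. Let $\chi$ be the largest weight of $F$, which is also the largest weight of $F'$. Choose nonzero vectors $v\in F_\chi$ and $v'\in F'_\chi$ with $b(v,v)=b'(v',v')$. By Lemma~\ref{lem:weights}, both are fixed by $U(\QQ)$. So if $g=u_1^\tr d\,u_2$ with $u_1,u_2\in U(\QQ)$ and $d\in T(\QQ)$, then
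\[
b(v,gv)=b(u_1v,d\,u_2v)=\chi(d)\,b(v,v)=\chi(d)\,b'(v',v')=b'(v',gv').
\]
By Gaussian elimination, every $g\in G(\QQ)$ whose leading principal minors are nonzero has this form. By density, $b(v,gv)=b'(v',gv')$ for all $g\in G(\QQ)$. Taking $g=g_1^\tr g_2$, we get
\[
b(g_1v,g_2v)=b'(g_1v',g_2v')\quad\text{for all $g_1,g_2\in G(\QQ)$.}
\]
Thus a linear combination $\sum c_ig_iv$ has the same norm as $\sum c_ig_iv'$. The forms being definite, one vanishes exactly when the other does. Hence $gv\mapsto gv'$ extends to an equivariant isometry $N\simeq N'$ between the subrepresentations generated by $v$ and $v'$.

By contravariance, $N^\perp$ and $N'^\perp$ are subrepresentations, and by definiteness $F=N\perp N^\perp$ and $F'=N'\perp N'^\perp$. For every $\theta\in\ZZ^m$ we therefore have isometries
\[
N_\theta\perp(N^\perp)_\theta=F_\theta\simeq F'_\theta=N'_\theta\perp(N'^\perp)_\theta\quad\text{and}\quad N_\theta\simeq N'_\theta.
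\]
Witt cancellation gives $(N^\perp)_\theta\simeq(N'^\perp)_\theta$, and the induction hypothesis applied to $N^\perp$ and $N'^\perp$ finishes the proof.
\end{proof}

\begin{cor}
\label{cor:lattice}
Let $(F,b)$ and $(F',b')$ be orthonormal representations with $\ch F=\ch F'$. Then there is a subrepresentation $L\subset F\oplus F'$, which is a direct summand as a $\ZZ$-module, such that $b\perp-b'$ vanishes on $L$ and $\ch L=\ch F'$.
\end{cor}
\begin{proof}
The spaces $F_\chi$ and $F'_\chi$ have orthonormal bases of the same cardinality, so they are isometric. Proposition~\ref{prop:rational} yields an equivariant isometry $F_\QQ\simeq F'_\QQ$. Let $\Gamma\subset F_\QQ\oplus F'_\QQ$ be its graph, and set
\[
L=\Gamma\cap(F\oplus F').
\]
The form $b\perp-b'$ vanishes on $\Gamma$, hence on $L$. The quotient $(F\oplus F')/L$ is torsion-free, so $L$ is a direct summand, and $L_\QQ=\Gamma$. The matrix coefficients of the action from $L$ to this quotient are elements of the coordinate ring $\ZZ[G]$. They vanish in $\QQ[G]$ because $\Gamma$ is stable, hence they vanish. Thus $L$ is a subrepresentation, and $\ch L=\ch\Gamma=\ch F'$.
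\end{proof}

\section{Bundles associated with representations}
\label{sec:twist}

Let $V=(V_1,V_2)$ be a pair of vector bundles on $X$, of constant ranks $r$ and $s$. Choose bases of $V_1$ and $V_2$ over the members $X_\alpha$ of an open cover. On $X_\alpha\cap X_\beta$, the coordinates of a section of $V_1\oplus V_2$ are related by $x_\alpha=g_{\alpha\beta}x_\beta$, where $g_{\alpha\beta}\in G(X_\alpha\cap X_\beta)$. Given a representation $F$ over $\ZZ$, we let $F(V)$ be the vector bundle obtained by gluing the bundles $F\otimes\OO_{X_\alpha}$ by the same rule. Up to canonical isomorphism, it does not depend on the choices. The construction commutes with pullbacks, direct sums, tensor products and exterior powers, and $E_i(V)=V_i$.

We will need the projective bundle theorem \cite[\S8, Theorem~2.1]{Quillen}: if $E$ is a vector bundle of constant rank $e\geq1$ on a quasi-compact scheme $Z$, then $K_0(\PP(E))$ is a free $K_0(Z)$-module with basis $[\OO(-i)]$ for $0\leq i<e$. In particular, the pullback $K_0(Z)\to K_0(\PP(E))$ is injective.

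\begin{lem}
\label{lem:splitting}
The class $[F(V)]\in K_0(X)$ depends only on $V$ and $\ch F$.
\end{lem}
\begin{proof}
The scheme of pairs of complete flags in $V_1$ and $V_2$ is a tower of projective bundles over $X$, so the pullback to it is injective on $K_0$. We may thus assume that $V_1$ and $V_2$ have complete flags of subbundles. For bases adapted to these flags, the matrices $g_{\alpha\beta}$ are upper triangular, and their diagonal entries are the transition functions of line bundles $\Lc_1,\dots,\Lc_m$. By Lemma~\ref{lem:weights}, the submodules $\bigoplus_{\chi'\geq\chi}F_{\chi'}$ define a filtration of $F(V)$ with successive quotients $F_\chi\otimes\Lc_1^{\otimes\chi_1}\otimes\dots\otimes\Lc_m^{\otimes\chi_m}$. Therefore $[F(V)]=(\ch F)([\Lc_1],\dots,[\Lc_m])$.
\end{proof}

Suppose now that $V_i$ is an $\varepsilon_i$-symmetric bundle for $i=1,2$, and let $A_\alpha\in G(X_\alpha)$ be the Gram matrix of $V_1\perp V_2$ in the chosen basis. Then
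\[
A_\beta=g_{\alpha\beta}^\tr A_\alpha\,g_{\alpha\beta}\qquad\text{and}\qquad A_\alpha^\tr=A_\alpha\cdot(\varepsilon_1I_r,\varepsilon_2I_s).
\]
Let $(F,b)$ be an orthonormal representation. We assume that it has \emph{bidegree} $(d_1,d_2)$, meaning that the scalar matrices $(c_1I_r,c_2I_s)$ act by $c_1^{d_1}c_2^{d_2}$, and we put $\varepsilon=\varepsilon_1^{d_1}\varepsilon_2^{d_2}$. Consider on $F\otimes\OO_{X_\alpha}$ the form
\begin{equation}
\label{eq:form}
(x,y)\mapsto b(x,A_\alpha y).
\end{equation}
It is nondegenerate, because $b$ is unimodular and $A_\alpha$ is invertible. By contravariance,
\[
b(g_{\alpha\beta}x,A_\alpha g_{\alpha\beta}y)=b(x,A_\beta y)\qquad\text{and}\qquad b(y,A_\alpha x)=b(x,A_\alpha^\tr y)=\varepsilon\,b(x,A_\alpha y).
\]
So these forms glue, and make $F(V)$ an $\varepsilon$-symmetric bundle. For $F=E_i$ we recover the given form on $V_i$. It is immediate from \eqref{eq:form} and \eqref{eq:det} that the identifications
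\begin{equation}
\label{eq:compatible}
\begin{gathered}
(F\perp F')(V)=F(V)\perp F'(V),\qquad(F\otimes F')(V)=F(V)\otimes F'(V),\\
(\ext^nF)(V)=\ext^n(F(V))
\end{gathered}
\end{equation}
are isometries; in the first one, $F$ and $F'$ have the same bidegree.

\begin{prop}
\label{prop:character}
Let $(F,b)$ and $(F',b')$ be orthonormal representations of bidegree $(d_1,d_2)$. If $\ch F=\ch F'$, then $[F(V)]=[F'(V)]$ in $\GW^\varepsilon(X)$.
\end{prop}
\begin{proof}
Take $L\subset F\oplus F'$ as in Corollary~\ref{cor:lattice}. Then $L(V)$ is a subbundle of half rank in $F(V)\perp-F'(V)$. The form vanishes on it by \eqref{eq:form}, since $A_\alpha$ preserves $L\otimes\OO_{X_\alpha}$ and $b\perp-b'$ vanishes on $L$. Thus $L(V)$ is a Lagrangian, and Lemma~\ref{lem:lagrangian}~\ref{it:difference} gives
\[
[F(V)]-[F'(V)]=h_\varepsilon\big([L(V)]-[F'(V)]\big).
\]
As $\ch L=\ch F'$, the right-hand side is zero by Lemma~\ref{lem:splitting}.
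\end{proof}

\section{The \texorpdfstring{$\lambda$}{lambda}-operations}
\label{sec:lambda}

\subsection{Construction of the operations}

\begin{lem}
\label{lem:metabolic}
Let $(M,\mu)$ be an $\varepsilon$-symmetric bundle with a Lagrangian $L$. Then $[\ext^nM]=[\ext^nH_\varepsilon(L)]$ in $\GW^\pm(X)$ for all $n\in\NN$.
\end{lem}
\begin{proof}
It suffices to show that $[\ext^nM]$ is determined by $n$, $\varepsilon$ and the vector bundle $L$. Identify $M/L$ with $L^\vee$ via $x\mapsto\mu(x,-)$. Let $M^i\subset\ext^nM$ be the image of $\ext^iL\otimes\ext^{n-i}M$ for $0\leq i\leq n$, and let $M^{n+1}=0$. Since $L$ is locally a direct summand of $M$, the $M^i$ are subbundles, and the natural maps give isomorphisms
\begin{equation}
\label{eq:graded}
M^i/M^{i+1}\simeq\ext^iL\otimes\ext^{n-i}L^\vee.
\end{equation}

Consider local sections $x_1,\dots,x_n,y_1,\dots,y_n$ of $M$, with $x_1,\dots,x_i$ and $y_1,\dots,y_j$ in $L$. The matrix $(\mu(x_a,y_b))$ has a zero block of size $i\times j$. If $i+j>n$, its determinant vanishes, so that $M^{n+1-i}\subset(M^i)^\perp$. This inclusion of subbundles is an equality, because the quotients \eqref{eq:graded} of indices $a$ and $n-a$ have the same rank for all $a$. If $i=j=n/2$, the determinant is $(-1)^{i}$ times the product of the determinants of the two off-diagonal blocks. These blocks involve only $\varepsilon$ and the pairing between $L$ and $L^\vee$.

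Now let $k=\lfloor n/2\rfloor$ and $N=M^{k+1}$, so that $N\subset N^\perp=M^{n-k}$. By \eqref{eq:graded}, the class $[N]\in K_0(X)$ is determined by $n$ and $L$. If $n$ is odd, then $N^\perp/N=0$. If $n$ is even, then $N^\perp/N\simeq\ext^kL\otimes\ext^kL^\vee$, with a form determined by $k$, $\varepsilon$ and $L$, as we just saw. We conclude by Lemma~\ref{lem:lagrangian}~\ref{it:reduction}.
\end{proof}

By \eqref{eq:sum} and Lemma~\ref{lem:metabolic}, the assignment $V\mapsto\sum_n[\ext^nV]t^n$ respects the relations defining $\GW^+(X)$ and $\GW^-(X)$. It thus induces a group morphism
\[
\lambda_t\colon\GW^\pm(X)\to1+t\GW^\pm(X)[[t]],
\]
which makes $\GW^\pm(X)$ a pre-$\lambda$-ring with $\lambda_t(1)=1+t$.

\subsection{Verification of the axioms}

\begin{thm}
\label{thm:main}
If $X$ is a quasi-compact scheme, then the exterior powers make $\GW^\pm(X)$ a $\lambda$-ring.
\end{thm}
\begin{proof}
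By Lemma~\ref{lem:generators}, it is enough to check \eqref{eq:L1} and \eqref{eq:L2} for $x=[V_1]$ and $y=[V_2]$, where each $V_i$ is an $\varepsilon_i$-symmetric bundle. The scheme $X$ is a finite disjoint union of open subschemes on which both ranks are constant, and $\GW^\pm(X)$ is the corresponding product of pre-$\lambda$-rings. So we may assume that $V_1$ and $V_2$ have constant ranks $r$ and $s$, and use the notation of \S\S\ref{sec:rep}--\ref{sec:twist}.

Let $P\in\ZZ[X_1,X_2,\dots,Y_1,Y_2,\dots]$ be a polynomial with nonnegative coefficients, which is homogeneous when $X_a$ and $Y_a$ are given the bidegrees $(a,0)$ and $(0,a)$. Substituting $\ext^aE_1$ for $X_a$ and $\ext^aE_2$ for $Y_a$, and interpreting sums and products as $\perp$ and $\otimes$, we obtain an orthonormal representation $E_P$ of the same bidegree as $P$. By \eqref{eq:compatible},
\[
[E_P(V)]=P(\lambda^1x,\lambda^2x,\dots,\lambda^1y,\lambda^2y,\dots).
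\]
The character of $E_P$ is the value of $P$ at the elementary symmetric polynomials in $\xi=(z_1,\dots,z_r)$ and $\eta=(z_{r+1},\dots,z_m)$.

Write $P_n=P^+-P^-$, where $P^+$ and $P^-$ have nonnegative coefficients and bidegree $(n,n)$. By \eqref{eq:P}, the orthonormal representations
\[
\ext^n(E_1\otimes E_2)\perp E_{P^-}\qquad\text{and}\qquad E_{P^+}
\]
have the same character. Proposition~\ref{prop:character} and \eqref{eq:compatible} then give $\lambda^n(xy)+[E_{P^-}(V)]=[E_{P^+}(V)]$, which is \eqref{eq:L1}.

Likewise, write $Q_{i,j}=Q^+-Q^-$, where $Q^+$ and $Q^-$ have nonnegative coefficients and bidegree $(ij,0)$. By \eqref{eq:Q}, the orthonormal representations
\[
\ext^i(\ext^jE_1)\perp E_{Q^-}\qquad\text{and}\qquad E_{Q^+}
\]
have the same character, and Proposition~\ref{prop:character} gives \eqref{eq:L2}.
\end{proof}

\section{The Adams operations}
\label{sec:adams}

Consider the $\ZZ$-graded ring $S=\bigoplus_{j\in\ZZ}S_j$, where $S_j$ is $\GW^+(X)$ for $j$ even and $\GW^-(X)$ for $j$ odd. For the $\Zh$-schemes considered in \cite{FH}, this is the ring $\bigoplus_j\GW^{2j}_0(X)$ of \cite[\S1]{FH}. The operations of \S\ref{sec:lambda} define maps $\lambda^n\colon S_j\to S_{nj}$.

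\begin{cor}
These maps extend uniquely to a $\lambda$-ring structure on $S$. The associated Adams operations $\psi^n$, for $n\geq1$, are ring endomorphisms of $S$ which map $S_j$ into $S_{nj}$ and satisfy $\psi^n\circ\psi^{n'}=\psi^{nn'}$.
\end{cor}
\begin{proof}
The natural ring morphism $S\to\GW^\pm(X)$ is injective on each $S_j$. The additivity of $\lambda_t$ on $S_j$, and the relations \eqref{eq:L1} and \eqref{eq:L2} for homogeneous $x$ and $y$, are equalities between homogeneous elements of the same degree. They therefore follow from Theorem~\ref{thm:main}. So $\lambda_t$ extends additively to $S$, which is a $\lambda$-ring by Lemma~\ref{lem:generators}. The operation $\psi^n$ is the $n$-th Newton polynomial in $\lambda^1,\dots,\lambda^n$, so it multiplies degrees by $n$. The other properties hold in any $\lambda$-ring \cite[Propositions~5.1 and~5.2]{AT}.
\end{proof}

This is the statement from which the stable Adams operations are constructed in \cite[\S5]{FH}.

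\appendix

\section{\texorpdfstring{$\lambda$}{lambda}-rings}
\label{app:lambda}

We follow the terminology of \cite[V]{SGA6}. Let $\sigma_a$ denote the $a$-th elementary symmetric polynomial. The integral polynomials $P_n(X_1,\dots,X_n,Y_1,\dots,Y_n)$ and $Q_{i,j}(X_1,\dots,X_{ij})$ are characterised by the identities
\begin{align}
\label{eq:P}
\prod_{a,b}(1+t\,\xi_a\eta_b)&=\sum_{n}P_n\big(\sigma_1(\xi),\dots,\sigma_n(\xi),\sigma_1(\eta),\dots,\sigma_n(\eta)\big)\,t^n,\\
\label{eq:Q}
\prod_{a_1<\dots<a_j}(1+t\,\xi_{a_1}\cdots\xi_{a_j})&=\sum_{i}Q_{i,j}\big(\sigma_1(\xi),\dots,\sigma_{ij}(\xi)\big)\,t^i,
\end{align}
valid for all finite families of variables $\xi$ and $\eta$. If $X_a$ and $Y_a$ have bidegrees $(a,0)$ and $(0,a)$, then $P_n$ and $Q_{i,j}$ are homogeneous of bidegrees $(n,n)$ and $(ij,0)$.

For a commutative ring $R$, let $\Lambda(R)$ be the multiplicative group $1+tR[[t]]$. A \emph{pre-$\lambda$-ring} is a commutative ring $R$ with a group morphism $\lambda_t\colon R\to\Lambda(R)$, written $x\mapsto\sum_n(\lambda^nx)t^n$, such that $\lambda^1=\id$. It is a \emph{$\lambda$-ring} if $\lambda_t(1)=1+t$ and, for all $x,y\in R$ and $n,i,j\geq1$,
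\begin{align}
\label{eq:L1}
\lambda^n(xy)&=P_n(\lambda^1x,\dots,\lambda^nx,\lambda^1y,\dots,\lambda^ny),\\
\label{eq:L2}
\lambda^i(\lambda^jx)&=Q_{i,j}(\lambda^1x,\dots,\lambda^{ij}x).
\end{align}

The group $\Lambda(R)$ is itself the additive group of a $\lambda$-ring, functorially in the ring $R$ \cite[Theorem~1.4]{AT}. Its unit is $1+t$. The $t^n$-coefficient of a product is obtained by applying $P_n$ to the coefficients of the factors, and the $t^i$-coefficient of $\lambda^jf$ by applying $Q_{i,j}$ to those of $f$.

\begin{lem}
\label{lem:generators}
Let $R$ be a pre-$\lambda$-ring with $\lambda_t(1)=1+t$. If \eqref{eq:L1} and \eqref{eq:L2} hold for all $x,y$ in a set of additive generators of $R$, then $R$ is a $\lambda$-ring.
\end{lem}
\begin{proof}
The relations \eqref{eq:L1} say that $\lambda_t(xy)$ is the product of $\lambda_t(x)$ and $\lambda_t(y)$ in the ring $\Lambda(R)$. Both expressions are biadditive, so they agree for all $x,y$. Thus $\lambda_t$ is a ring morphism, and induces a ring morphism $\Lambda(\lambda_t)\colon\Lambda(R)\to\Lambda(\Lambda(R))$. The relations \eqref{eq:L2} say that $\Lambda(\lambda_t)\circ\lambda_t$ and $\lambda_t^{\Lambda(R)}\circ\lambda_t$ agree at $x$. Both maps are additive, so they agree everywhere.
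\end{proof}

\end{document}
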